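\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\Yu}{Y_\uparrow}
\newcommand{\Yd}{Y_\downarrow}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Baxter equation for the $SL(2|1)$ magnet at finite length:\\
existence and convergence to all orders in wrapping}

\vspace{8mm}
{\bf Abstract}
\end{center}

We prove that every cyclic solution of the one-loop Baxter equation in the $SL(2|1)$ sector of planar $\mathcal N=4$ supersymmetric Yang-Mills theory extends to a solution of the quantum spectral curve, which completes the long-range Baxter equation by all wrapping corrections. The extension is locally unique up to symmetry and holomorphic in the 't Hooft coupling. The resulting perturbative series for the anomalous dimension of any state of the sector, the Konishi multiplet included, therefore exists to all orders and has a nonzero radius of convergence.

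\section{Introduction}

The one-loop dilatation operator of planar $\mathcal N=4$ super-Yang-Mills theory is the Hamiltonian of an integrable spin chain \cite{MZ}, and its higher-loop spectrum is described for long operators by the asymptotic Bethe Ansatz \cite{BS05,BES}. In noncompact sectors it is convenient to trade the Bethe equations for a Baxter equation. For the $SL(2|1)$ sector this was done at one loop in Ref.\ \cite{BDKM}, and to all orders by Belitsky \cite{Bel07}, who subsequently enlarged the sector \cite{Bel07b} and made the equation self-consistent at arbitrary loop order \cite{Bel09}. These long-range equations are asymptotic: for an operator of fixed length they miss the wrapping corrections \cite{KLRSV,BJ}. The equations believed to be exact are the quantum spectral curve of Gromov, Kazakov, Leurent and Volin \cite{GKLV}, a matrix Baxter equation with monodromy conditions, which reduces to the asymptotic Bethe Ansatz at large length. The curve has been solved to high perturbative orders by Marboe and Volin \cite{MV14,MV18}, numerically \cite{GLS}, and recently in a strong-coupling expansion \cite{Dru}. In these works the existence of the solution is an assumption, supported by the success of the algorithms. To our knowledge, neither existence at nonzero coupling nor convergence of the weak-coupling series has been proved for any unprotected local operator. Here we prove both, together with local uniqueness, for all states of the $SL(2|1)$ sector, of any length and spin. The precise statement is the theorem of Section \ref{sec:gamma}. The difficulty is that the equations are overdetermined. After the algebraic redundancies are removed, their linearization at the one-loop solution still has a three-dimensional cokernel, so that every loop order could be obstructed. We solve a larger problem, in which the Baxter functions may have spurious singularities, and then derive three sum rules that force these singularities to be absent.

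\section{$SL(2|1)$ sector and spectral equations}

The sector consists of single-trace operators built from $L$ fields, each a complex scalar or a gaugino with any number of light-cone derivatives. Its unprotected lowest weights carry labels $[L,\bar m,m]$, and we set $K=\bar m-m-1\ge0$. We write $f^\pm=f(u\pm\frac i2)$ and $f^{++}=f(u+i)$. At one loop a state is specified \cite{BDKM,Bel07} by polynomials $Q,B,q$ of degrees $\bar m,K,m$ such that
\begin{equation}\label{oneloop}
Q^+-Q^-=Bq\,,\qquad (u^Lq)^+-(u^Lq)^-=t\,Q\,,\qquad Q(\tfrac i2)=Q(-\tfrac i2)\,,
\end{equation}
where $t$ is a polynomial, necessarily of degree $L-K-2$. In the notation of Ref.\ \cite{Bel07}, $Q=Q_0$, $B=Q_0^{(1)}$, and the transfer matrix is $\tau_0=(u^-)^L+B^-t$. The last condition is cyclicity of the trace. By a \emph{state} we mean any solution of \eqref{oneloop}.

Let $g=g_{\rm YM}\sqrt{N_c}/(2\pi)$ and
\begin{equation}
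\kappa=g^2/4\,,\qquad x=\tfrac12\big(u+\sqrt{u^2-g^2}\big)\,,\qquad \tilde x=\kappa/x\,,\qquad u=x+\tilde x\,.
\end{equation}
The coupling $\kappa$ is complex and small. Functions near the cut $[-g,g]$ are described by the Banach space $\cA$ of series
\begin{equation}
f=f_\ge+f_<=\sum_{n\ge0}f_nx^n+\sum_{n\ge1}f_{-n}\tilde x^n\,,\qquad \|f\|=\sum_n|f_n|\,10^{-|n|}<\infty\,.
\end{equation}
The rule $x\tilde x=\kappa$ makes $\cA$ a Banach algebra whose product is holomorphic in $\kappa$. The tilde exchanges $x$ and $\tilde x$, which is continuation through the cut. Even elements, $\tilde f=f$, have no cut. Conversely, a function holomorphic in $|u|\le\frac14$ defines an even element. At $\kappa=0$ an element is a pair of functions $f(u)=f_\ge(u)$ and $\tilde f(u)=(\tilde f)_\ge(u)$, subject only to $f(0)=\tilde f(0)$. We write $\deg f\le k$ if $f_n=0$ for $n>k$.

Let $\cU$ be the $u$-plane with the discs $|u-ik|<\frac1{40}$, $k\in\mathbb Z$, removed. Let $\cC$ and $\cC'$ be the circles of radius $\frac1{20}$ about $0$ and $\frac i2$. An $i$-periodic function that is holomorphic and polynomially bounded in $\cU$ is a holomorphic function of $\tau=\tanh\pi u$ on the Riemann sphere minus a small neighborhood of $\tau=0$. The ends ${\rm Re}\,u=\pm\infty$ become $\tau=\pm1$, and $u=\frac i2$ becomes $\tau=\infty$. If such a function is also holomorphic inside $\cC$, it is constant.

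The unknowns of the exact problem are a column $p=(p_a)$, a row $r=(r^a)$ and an antisymmetric matrix $\nu=(\nu_{ab})$, with $a,b=1,\dots,4$ and entries in $\cA$. We require
\begin{equation}\label{deg}
\deg p_a\le L-\lambda_a\,,\qquad \deg r^a\le\lambda_a-1\,,\qquad \lambda=\diag(L+1,\,L-K,\,1,\,0)\,,
\end{equation}
and that $\nu$ extend to a function holomorphic off the cuts $[-g,g]+i\mathbb Z$ and polynomially bounded in $\cU$. The equations are
\begin{equation}\label{qsc}
x^L\tilde p=\nu r^T,\quad x^L\tilde r^T=\nu^*p\,,\quad rp=0\,,\quad \nu^{++}=\tilde\nu=\nu+D\,,\quad \Pf\nu=\kappa^L .
\end{equation}
Here $D=p\tilde p^T-\tilde pp^T$ and $\nu^{*ab}=-\frac12\epsilon^{abcd}\nu_{cd}$, so that $\nu^*\nu=\Pf\nu$. For $\kappa\ne0$ the substitution $\mathbf P_a=\kappa^{L/4}x^{-L}p_a$, $\mathbf P^a=\kappa^{-L/4}r^a$, $\mu=\kappa^{-L/2}\nu$ turns \eqref{qsc} into the $\mathbf P\mu$-system of Ref.\ \cite{GKLV}. The parametrization \eqref{deg} is that of Ref.\ \cite{MV18}, Eq.\ (55). The form \eqref{qsc} makes sense also at $\kappa=0$. It implies the matrix Baxter equation
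\begin{equation}\label{baxter}
\nu^{++}=W\nu W^T,\qquad W=1-x^{-L}pr\,,
\end{equation}
and is invariant under $p\to Hp$, $r\to rH^{-1}$, $\nu\to H\nu H^T$, with $H$ constant, lower triangular and of determinant one.

The anomalous dimension is read off at large $u$, where
\begin{equation}\label{K}
(u+i)^\lambda\,W\,u^{-\lambda}=1+\frac{i\cK}{u}+O(u^{-2})\,,\qquad \cK_a{}^b=\lambda_a\delta_a^b+i\mathsf A_a\mathsf A^b ,
\end{equation}
with $x^{-L}p_a\simeq\mathsf A_au^{-\lambda_a}$ and $r^a\simeq\mathsf A^au^{\lambda_a-1}$. A solution has the quantum numbers $[L,\bar m,m]$ and the anomalous dimension $\gamma$ if the eigenvalues of $\cK$ are the entries of
\begin{equation}\label{exps}
d+\tfrac12\gamma\,\diag(1,1,-1,-1)\,,\qquad d=\diag(L+m+1,\,L+1,\,0,\,1-\bar m)\,.
\end{equation}
This is the content of Eqs.\ (12) and (21) of Ref.\ \cite{MV18}. We shall derive \eqref{exps} rather than impose it.

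\section{Solution of the Baxter equation}

\subsection{Short-range magnet}\label{sec:short}

We first show that \emph{the zeros of $Q$ and $Bq$ are real and simple}, adapting an argument known for Bose-Fermi mixtures \cite{ID}. If the zeros of a nonconstant polynomial $f$ lie in ${\rm Im}\,u\le b$, then $|f^+|>|f^-|$ for ${\rm Im}\,u>b$. The same holds on ${\rm Im}\,u=b$ unless all zeros lie on that line. Let $b$ be the largest imaginary part of a zero of $u^Lq$. If $b>0$, the second equation in \eqref{oneloop} puts the zeros of $Q$ strictly below the line, and the first then does the same for $q$, a contradiction. Hence $b=0$. With the mirror argument, all zeros of $q$, $Q$ and $B$ are real. For $f$ with real zeros the phase of $f^+/f^-$ has nonvanishing derivative on the real axis, so the zeros of $f^+-f^-$ are simple.

Next, \emph{the zeros $u_k$ of $Q$ and $v_j$ of $q$ admit no infinitesimal deformation}. The Bethe equations are $(u^Lq)^+/(u^Lq)^-=1$ at $u_k$ and $Q^+/Q^-=1$ at $v_j$. Linearize their logarithms, multiply by $\overline{\delta u_k}$ and $\overline{\delta v_j}$, and add. The result is a positive form of Yang-Yang type \cite{YY},
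\begin{equation}\label{rigid}
L\sum_k\frac{|\delta u_k|^2}{u_k^2+\frac14}+\sum_{k,j}\frac{|\delta u_k-\delta v_j|^2}{(u_k-v_j)^2+\frac14}=0\,,
\end{equation}
so all variations vanish.

By cyclicity, $u=0$ is a zero of exactly one of $B$ and $q$. If $B(0)=0$, then $(Q,B/u,uq)$ solves \eqref{oneloop} with length $L-1$. These two states belong to one multiplet of the interacting theory \cite{BS05}, and we use the second as its representative. We may therefore assume
\begin{equation}\label{norm}
Q(\pm\tfrac i2)=B(0)=1\,,\qquad q(0)=0\,,\qquad q'(0)\ne0\,.
\end{equation}
In particular $m\ge1$ and $d_1>d_2>d_3>d_4$.

For a polynomial $f$, let $\Sigma f$ be the polynomial with $(\Sigma f)^{++}-\Sigma f=f$ that vanishes at $u=0$. Put $T=-\Sigma(t^+)$ and $\Xi=\Sigma\big(i(u+i)t^+\big)$, and define
\begin{align}
p&=(0,\ B,\ -BT,\ u^L+B\Xi)^T, & r&=(u^L+T\,\Sigma B-\Sigma(BT),\ T,\ 1,\ 0)\,,\nonumber\\
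\xi&=(0,\ -Q^-,\ u^Lq+Q^-T,\ iu^{L+1}q-Q^-\Xi)^T, & \eta&=(1,0,0,0)^T-\Sigma p\,.\label{base}
\end{align}
The degrees obey \eqref{deg}. Using \eqref{oneloop} one finds
\[
rp=0\,,\quad r\xi=u^Lq\,,\quad r\eta=u^L,\quad \xi^{++}-\xi=-qp\,,\quad \eta^{++}-\eta=-p\,.
\]
Thus $\xi$ and $\eta$ solve $Y^{++}=WY$. Set $\nu=\eta\xi^T-\xi\eta^T$ and define $\tilde p,\tilde r$ by the first two equations \eqref{qsc}. Then $\nu^{++}-\nu=D$ and
\begin{equation}\label{base2}
\nu_{12}=-Q^-,\qquad \tilde p=q\eta-\xi\,,\qquad \tilde r^3=Q^-+iuBq\,,\qquad \tilde r^4=-Bq\,.
\end{equation}
At $u=0$ the only nonzero entries of $\nu$ are $\nu_{21}=-\nu_{12}=1$, so $\nu\tilde r^T=0$ shows that $\tilde r^1,\tilde r^2$ are regular and vanish there. Hence $\tilde p(0)=p(0)$, $\tilde r(0)=r(0)$ and $\nu(i)=\nu(0)$, and we have defined elements of $\cA$. The tilded versions of \eqref{qsc} follow from $\nu^*\nu=0$ and $Dr^T=D^*p=0$. We call this solution of \eqref{qsc} at $\kappa=0$ the \emph{base point}.

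We fix the $H$-symmetry by keeping the nine coefficients
\begin{equation}\label{gauge}
(p_1)_{-1},\ (p_2)_0,\ (p_2)_{-1},\ (r^3)_0,\ (r^3)_{-1},\ (\nu_{13})_0,\ (\nu_{14})_0,\ (\nu_{23})_0,\ (\nu_{24})_0
\end{equation}
at their base values. Whenever $(p_1)_{-1}$, $(p_2)_0$, $(r^3)_0$, $(r^4)_{-1}$ and $(\nu_{12})_0$ are nonzero, these conditions form a nondegenerate triangular system for $H$. They determine in turn $H_{11},H_{22},H_{21},H_{33},H_{43}$ and the lower left $2\times2$ block.

\subsection{Long-range magnet}\label{sec:long}

Now let $(p,r,\kappa)$ be arbitrary data near the base point, subject only to \eqref{deg}. We need solutions of $Y^{++}=WY$ that are holomorphic in these data, although all exponents differ by integers at the base point. We follow Birkhoff's construction \cite{Bir}, starting from a formal solution in Levelt form,
\begin{equation}\label{formal}
F=u^{-\lambda}\Big(\sum_{k\ge0}\Phi_ku^{-k}\Big)u^d\,u^\Lambda\,,\qquad \Lambda\ \text{lower triangular}.
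\end{equation}
At the base point the first row and last column of $\cK$ give the eigenvalues $d_2$ and $d_3$. The leading term of $u^\lambda\xi$ gives $d_1$, and the trace gives $d_4$. These are distinct. So nearby there is a holomorphic $\Phi_0$ that diagonalizes $\cK$, with eigenvalues $d_j+\Lambda_{jj}$ and $\Lambda_{jj}$ small. At order $u^{-k-1}$ the difference equation contains $(\Phi_0^{-1}\Phi_k)_{jl}$ with the coefficient $d_l+\Lambda_{ll}-d_j-\Lambda_{jj}-k$. If $d_l-d_j\ne k$ we solve for this entry. Otherwise we set it to zero and solve for $\Lambda_{jl}$, which enters the same equation with coefficient one. All $\Phi_k$ and $\Lambda$ are then holomorphic in the data.

Truncate the series so that $(F^{++})^{-1}WF=1+O(|u|^{-s-1})$ uniformly, with $s=d_1-d_4+3$. The limits
\begin{align}
\Yu(u)&=\lim_{n\to\infty}W(u)^{-1}\cdots W(u+in-i)^{-1}F(u+in)\,,\nonumber\\
\Yd(u)&=\lim_{n\to\infty}W(u-i)\cdots W(u-in)\,F(u-in)\,,\label{Y}
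\end{align}
with $\log u$ continued from the positive axis, are absolutely convergent products. They solve $Y^{++}=WY$, are holomorphic in the data, and are holomorphic and invertible in $\cU$. Moreover $\Yu$ is so in the discs with $k\ge1$, and $\Yd$ in those with $k\le0$. They equal $F\,(1+O(|u|^{-s}))$ in ${\rm Im}\,u\ge-2$ and in ${\rm Im}\,u\le2$, respectively. Hence
\[
\Omega=\Yu^{-1}\Yd
\]
is periodic, with $\Omega(+\infty)=1$ and $\Omega(-\infty)=e^{-2\pi i\Lambda}$, and both solutions are polynomially bounded in all of $\cU$.

At the base point, $Y^{-1}\xi$ and $Y^{-1}\eta$ are entire, periodic and polynomially bounded for $Y=\Yu$ and $Y=\Yd$. They are therefore constants, the same for both. Since $u^\lambda\xi$ and $u^\lambda\eta$ grow exactly as $u^{d_1}$ and $u^{d_2}$, we can multiply $\Yu$ and $\Yd$ on the right by one fixed lower triangular matrix so that their first two columns at the base point are $\xi,\eta$. We do so. Then $\Omega(-\infty)$ remains lower triangular, with diagonal entries $e^{-2\pi i\Lambda_{jj}}$.

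\emph{At the base point $\Omega$ has the block form}
\begin{equation}\label{S}
\Omega=\begin{pmatrix}1&S\\0&1\end{pmatrix},\qquad S_{14}\ \text{not constant}.
\end{equation}
The first two columns are fixed by construction. The periodic matrix $\Yd^T\nu^*\Yu=\Yd^T(\nu^*+\tilde r^Tr)\Yu^{++}$ is regular at $u=0$, hence constant. It equals $\Omega^T(\Yu^T\nu^*\Yu)$, where the bracket is constant and has only the entries $34$ and $43$. So the last two rows of $\Omega$ are constant. Next,
\[
\Omega=(\Yu^{++})^{-1}\Yd-u^{-L}\,(\Yu^{++})^{-1}p\;r\Yd\,,
\]
and $(\Yu^{++})^{-1}p=-(1,0,0,0)^T$ at $u=0$ because $p(0)=-\xi(i)$. If $S_{14}$ had no pole there, then $(r\Yd)_4=O(u^L)$, and the whole fourth column of $\Omega$ would be constant. The fourth columns of $\Yu$ and $\Yd$ would then be one entire function. It decays at infinity since $d_4<0$, so it would vanish, which is impossible.

We now reconstruct $\nu$ from its discontinuity, as in the numerical method of Ref.\ \cite{GLS}, but allow for spurious singularities at $\frac i2+i\mathbb Z$. Let $X(\tau)$ be a small polynomial with traceless $4\times4$ coefficients and $\omega_0$ a constant antisymmetric matrix. Put $h=e^X$, $U=\Yu h$, and
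\begin{equation}\label{nu}
\nu=U\omega U^T,\qquad \omega=\omega_0+\sum_{k\in\mathbb Z}\varphi(u+ik)\,,\qquad \varphi=\big[(U^{++})^{-1}D\,(U^{++})^{-T}\big]_<\,.
\end{equation}
The sum is taken symmetrically and converges because $\varphi$ is holomorphic and vanishes at $u=\infty$. The matrix $\omega$ is periodic and bounded in $\cU$, so $\nu$ obeys \eqref{baxter}. Near the real cut, $U^{++}$ and the terms with $k\neq0$ are even. Hence $\nu^{++}$ is given by a matrix $M$ over $\cA$ with
\begin{equation}
M-\tilde M=D\,,
\end{equation}
which is holomorphic in $(p,r,\omega_0,X,\kappa)$. At the base point $X=0$, and the only nonzero entries of $\omega_0$ are $(\omega_0)_{21}=-(\omega_0)_{12}=1$. There $M_{12}$ is the pair $(-Q^+,-Q^-)$, with no zeros in $|u|<\frac12$. So $M_{12}$ is invertible in $\cA$ near the base point.

Let $\cE_a=(Mr^T-x^L\tilde p)_a$ and $\cE^a=(M^*p-x^L\tilde r^T)^a$. In particular,
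\begin{align}
\cE_1&=M_{12}r^2+M_{13}r^3+M_{14}r^4-x^L\tilde p_1\,, &
\cE^4&=M_{12}p_3-M_{13}p_2+M_{23}p_1-x^L\tilde r^4,\nonumber\\
\cE_2&=-M_{12}r^1+M_{23}r^3+M_{24}r^4-x^L\tilde p_2\,, &
\cE^3&=-M_{12}p_4+M_{14}p_2-M_{24}p_1-x^L\tilde r^3 .\label{errors}
\end{align}
We impose only the \emph{reduced system}
\begin{equation}\label{reduced}
\cE_1=\cE_2=\cE^3=0\,,\qquad \cE^4\in\mathbb C\,x^L,\qquad \Pf\nu(1)=\kappa^L .
\end{equation}
\emph{Near the base point it implies all the equations \eqref{qsc}, with $\nu$ possibly singular at $\frac i2+i\mathbb Z$ when $X\neq0$.}

To prove this we use two identities, which follow from \eqref{errors} and $D^*\tilde p=0$:
\begin{align}
p_2\cE_1-p_1\cE_2+r^3\cE^4-r^4\cE^3&=M_{12}\,rp-x^L\Theta\,,\label{id1}\\
\tilde p_2\cE_1-\tilde p_1\cE_2+r^3\tilde\cE^4-r^4\tilde\cE^3&=M_{12}\,r\tilde p\,.\label{id2}
\end{align}
Here $\Theta=p_2\tilde p_1-p_1\tilde p_2+r^3\tilde r^4-r^4\tilde r^3$ is odd. Write $\cE^4=cx^L$. Since $\deg rp\le L-1$, Eq.\ \eqref{id1} gives $[(\Theta+cr^3)/M_{12}]_\ge=0$. As a linear function of an odd element $\Theta$ and a number $c$, this expression is an isomorphism onto the series in $x$ at the base point, and therefore nearby. So $\Theta=c=0$. It follows that $rp=0$ and, by \eqref{id2}, that $r\tilde p=0$. In particular $Dr^T=D\tilde r^T=0$.

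Put $\Pi=\Pf M-\kappa^L$. Apply $M^*$ to the column $(\cE_a)$ and $M$ to the column $(\cE^a)$, and use the tilded equations $\tilde\cE_{1,2}=\tilde\cE^{3,4}=0$. This gives
\begin{equation}\label{rest}
M_{12}\,(\cE_3,\ \cE_4,\ \cE^1,\ \cE^2)=\Pi\,(r^4,\ -r^3,\ -p_2,\ p_1)\,.
\end{equation}
Furthermore
\[
\Pi-\tilde\Pi=\Pf M-\Pf(M-D)=\tilde p^TM^*p=\tilde p_a\cE^a=\Pi D_{12}/M_{12}\,.
\]
Thus $\Pi/M_{12}$ is even, and so holomorphic inside $\cC$. As $\det W=1$, the determinant of $\Yu$ is constant, and $\Pi=\det\Yu\,\Pf\omega-\kappa^L$ is holomorphic on the $\tau$-sphere outside $\cC$. The function $M_{12}$ has winding number zero on $\cC$. By the argument principle, applied on a circle near $\cC$ avoiding the zeros, either $\Pi\equiv0$ or the numbers of zeros of $\Pi/M_{12}$ inside and of $\Pi$ outside add up to zero. Since $\Pi(1)=0$, we get $\Pi\equiv0$, and \eqref{rest} vanishes. Finally $\nu=W^{-1}MW^{-T}=M-D=\tilde M$ near the cut, and \eqref{baxter} continues $\nu$ up to the other cuts. This proves the claim.

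\subsection{Linearized equations}\label{sec:lin}

Let $\mathcal L$ be the derivative at the base point, with respect to $(p,r,\omega_0)$, of the conditions \eqref{reduced} and \eqref{gauge}. The constant terms of $\nu$ in \eqref{gauge} are read off from $M$. We show that \emph{$\mathcal L$ is injective and its image has codimension three}.

At $\kappa=0$ the function $\varphi(u)$ vanishes, so $M_\ge=\Yu^{++}\omega_0(\Yu^{++})^T$. This depends only on $\omega_0$ and the polynomials $p_\ge,r_\ge$, that is, on $6+(4L+4)$ numbers. The other unknowns can be eliminated in three steps:
\begin{enumerate}
\item The coefficients of $x^n$, $n>L$, in \eqref{errors} determine the negative parts of $p_1,p_2,r^3,r^4$.
\item The negative parts of $\cE^3,\cE^4$ then determine those of $p_4,p_3$. They enter $\tilde\cE^{a}=(M^*\tilde p)^a-\tilde x^Lr^a$ multiplied by $\pm Q^+$, which is invertible.
\item The negative parts of $\cE_1,\cE_2$ then determine those of $r^2,r^1$, which are multiplied by $\pm Q^-$.
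\end{enumerate}
There remain $4(L+1)-1$ Taylor coefficients of \eqref{errors}, the Pfaffian condition and the nine conditions \eqref{gauge}. These are $4L+13$ equations for $4L+10$ unknowns. Thus $\mathcal L$ has index $-3$, and it suffices to prove injectivity.

Let $\delta$ be a variation in the kernel. As $\Pf\nu=\det\Yu\Pf\omega_0$, the Pfaffian condition gives $\delta\Pf\omega_0=0$ and so $\delta\Pi_\ge=0$. Differentiating \eqref{id1}--\eqref{rest} shows that \eqref{qsc} hold to first order as equations between functions of $u$. Then $\delta\nu$ is regular at $u=0$ and in the upper half-plane, so it is entire by \eqref{baxter}, and hence a polynomial. By \eqref{formal} and antisymmetry, $\nu_{12}=O(|u|^{\bar m+1/2})$ uniformly near the base point, since $d_1+d_2-\lambda_1-\lambda_2=\bar m$. Cauchy's estimate then bounds the degree of $\delta\nu_{12}$ by $\bar m$.

At $\kappa=0$ the functions $p_1(u)$ and $r^4(u)$ vanish, and $r^3(u)=1$ by \eqref{gauge}. The equations include
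\begin{equation}\label{zero1}
\nu_{12}^{++}-\nu_{12}=-p_2\tilde p_1\,,
\end{equation}
\begin{equation}\label{zero2}
u^L\tilde p_1=\nu_{12}r^2+\nu_{13}\,,\qquad u^L\tilde p_2=-\nu_{12}r^1+\nu_{23}\,,\qquad u^L\frac{\tilde r^3}{p_2}=-\nu_{12}\frac{p_4}{p_2}+\nu_{14}\,.
\end{equation}
Each relation in \eqref{zero2} has the form $u^Lf=\nu_{12}\,\rho+\nu_{ab}$. It holds also with $\nu^{++}$ in place of $\nu$, because $Dr^T=D^*p=0$. Therefore
\begin{equation}\label{zero3}
(u^Lf)^+-(u^Lf)^-=\nu_{12}^+\,(\rho^+-\rho^-)\,.
\end{equation}
This bounds the degrees of the polynomials $\delta\tilde p_1,\delta\tilde p_2,\delta\tilde r^3$ by $m,\bar m,\bar m$. For $f=\tilde p_1$, Eqs.\ \eqref{zero1} and \eqref{zero3} are the one-loop equations \eqref{oneloop}. By \eqref{rigid} the roots do not move, and \eqref{gauge} fixes the normalizations. Hence $\delta\nu_{12}=\delta p_2=\delta\tilde p_1=0$.

For the other two relations let $\chi=\delta\tilde p_2/q$ or $\chi=\delta\tilde r^3/(Bq)$, and let $n$ be the degree of the denominator. By \eqref{gauge} the numerator has a double zero at the origin, so $\chi(0)=0$ and $\chi$ has at most $n-1$ poles $v$, all real and simple. By \eqref{zero3} and \eqref{oneloop}, $\chi^+=\chi^-$ at the zeros of $Q$. Comparing poles and using $Q(v+\frac i2)=Q(v-\frac i2)$, we get
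\begin{equation}
\frac{\chi^+-\chi^-}{Q}=\psi^+-\psi^-,\qquad \psi=\sum_v\frac{{\rm res}_v\,\chi}{Q(v+\frac i2)\,(u-v)}\,.
\end{equation}
The left side is $O(u^{-n-1})$, so $\psi=O(u^{-n})$. With at most $n-1$ poles this forces $\psi=0$. Thus $\chi$ is periodic and rational, hence constant, hence zero.

Now \eqref{zero3} shows that $\delta\rho$ is constant in all three cases, and the conditions on $\nu_{13},\nu_{23},\nu_{14}$ in \eqref{gauge} make the constants vanish. From $rp=0$ we get $\delta p_3=0$, so $p_\ge$ and $r_\ge$ do not vary. Neither does $\nu(i)$, by \eqref{gauge} and the Pfaffian condition. Hence $\delta\omega_0=0$, and the elimination above gives $\delta=0$.

The same reasoning shows that \emph{any solution of \eqref{qsc} at $\kappa=0$ in which $\nu_{12}$ and $\tilde p_1$ are nonzero multiples of $Q^-$ and $q$ is $H$-equivalent to the base point}. Indeed, $\nu$ is again a polynomial. Equation \eqref{zero1} and $\Theta=0$ show that $p_2$, $r^3$ and $\tilde r^4$ are nonzero multiples of $B$, $1$ and $Bq$. So \eqref{gauge} can be imposed, after which $\nu_{12},p_2,\tilde p_1$ have their base values. The remaining relations are linear, and the argument applies to the difference of the two solutions.

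Finally, \emph{the variations of $X$ span the cokernel of $\mathcal L$}. They change $M_\ge$ by $RM_\ge+M_\ge R^T$, where $R=\Yu^{++}X(\Yu^{++})^{-1}$. Since $\tau$ is a local coordinate at $u=0$, $R$ can have any traceless Taylor polynomial of order $L$. As $M_{12}(0)\ne0$, we can thus give $\delta M_{12},\delta M_{13},\delta M_{14},\delta M_{23}$ arbitrary Taylor polynomials of order $L$, whatever $\delta p_3$ and $\delta\omega_0$ are. With $\delta M_{12}=0$, the remaining coefficients of $\cE_1,\cE_2,\cE^3,\cE^4$ vary as those of
\[
\delta M_{13}\,,\qquad\delta M_{23}\,,\qquad B\,\delta M_{14}\,,\qquad -B\,\delta M_{13}-Q^+\delta p_3\,.
\]
These are arbitrary, because $\delta p_3$ is any polynomial of degree at most $L-1$ and the $x^L$ term of $\cE^4$ is omitted. The Pfaffian condition is adjusted by $\delta\omega_0$. The conditions \eqref{gauge} are adjusted by infinitesimal $H$-transformations, which do not affect \eqref{reduced}.

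\subsection{Three sum rules}\label{sec:sum}

Let $\check X$ be the lower left block of $X$. With $S$ from \eqref{S}, define
\begin{equation}\label{ell}
\ell_1(X)=\oint_{\cC'}(S\check X)_{12}\,du\,,\quad
\ell_2(X)=\oint_{\cC'}(\check XS)_{34}\,du\,,\quad
\ell_3(X)=\oint_{\cC'}\tr(\check X\partial_uS)\,du\,.
\end{equation}
These functionals are linearly independent. Indeed, $X$ has an arbitrary principal part at $u=\frac i2$. So if $\sum c_j\ell_j=0$, the coefficients of $X_{41}$, $X_{42}$ and $X_{31}$ vanish identically:
\[
c_3\,\partial_uS_{14}=0\,,\qquad c_1S_{14}+c_3\,\partial_uS_{24}=0\,,\qquad c_2S_{14}+c_3\,\partial_uS_{13}=0\,.
\]
As $S_{14}$ is not constant, all $c_j$ vanish.

Consider a family of solutions of \eqref{reduced}, holomorphic in $\kappa$ and passing through the base point, with $X=\kappa^nX_n+O(\kappa^{n+1})$ and $n\ge1$. We shall prove that
\begin{equation}\label{sumrules}
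\ell_1(X_n)=\ell_2(X_n)=\ell_3(X_n)=0\,.
\end{equation}
We work at $\kappa\ne0$. By \eqref{qsc} the matrix
\begin{equation}
N=W\nu=\nu+p\tilde p^T
\end{equation}
is even, and $\det N=\kappa^{2L}$. Therefore the gluing matrix (cf.\ \cite{AGS})
\begin{equation}\label{G}
G=\Yu^{-1}\nu\,\Yd^{-T}=(\Yu^{++})^{-1}N\,\Yd^{-T}=h\omega h^T\Omega^{-T}
\end{equation}
and its inverse are periodic and singular only at $\frac i2+i\mathbb Z$. Since $\Omega(\pm\infty)$ are lower triangular and $\omega$ is antisymmetric, $G_{11}$ and $(G^{-1})_{44}$ vanish at ${\rm Re}\,u=\pm\infty$. Their integrals over $\cC'$ therefore vanish. As $\Pf\omega$ is independent of $u$, this means
\begin{equation}
\oint_{\cC'}\big(h\omega h^T\Omega^{-T}\big)_{11}\,du=0\,,\qquad \oint_{\cC'}\big(\Omega^Th^{-T}\omega^*h^{-1}\big)_{44}\,du=0\,.
\end{equation}
Both $\omega$ and $\Omega$ are holomorphic inside $\cC'$ and at $\kappa=0$. So the terms without $X$ drop out, and the coefficients of $\kappa^n$ are $\ell_1(X_n)$ and $-\ell_2(X_n)$.

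The third sum rule uses a functional modelled on the Polyakov-Wiegmann cocycle \cite{PW}. Let ${\rm d}$ be the exterior derivative in $(u,\kappa)$. For a two-form, let $\oint$ denote the integral over $\cC$ of the coefficient of ${\rm d}\kappa\wedge{\rm d}u$. For matrices $A,A'$ that are holomorphic and invertible on and inside $\cC$, put $\alpha={\rm d}A\,A^{-1}$, $\alpha'={\rm d}A'A'^{-1}$, and
\begin{gather}
I(A,A')=\oint\,(J_0+J_\uparrow-J_\downarrow)\,,\label{I}\\
J_0=\tr\alpha\wedge W\alpha'W^{-1},\qquad J_\uparrow=\tr\alpha\wedge{\rm d}W\,W^{-1},\qquad J_\downarrow=\tr W^{-1}{\rm d}W\wedge\alpha'.\nonumber
\end{gather}
It has three properties.

\medskip\noindent
(a) \emph{Let $b,b'$ be holomorphic and invertible on and inside $\cC$. Put $\beta={\rm d}b\,b^{-1}$, $\beta'={\rm d}b'\,b'^{-1}$ and $\Gamma=A^{-1}WA'$. Then}
\begin{equation}\label{transf}
I(Ab,A'b')-I(A,A')=\oint\tr\big[\beta\wedge\Gamma\beta'\Gamma^{-1}+\beta\wedge{\rm d}\Gamma\,\Gamma^{-1}-\Gamma^{-1}{\rm d}\Gamma\wedge\beta'\big]\,.
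\end{equation}
To see this, substitute $\alpha\to\alpha+A\beta A^{-1}$ and $\alpha'\to\alpha'+A'\beta'A'^{-1}$. The two integrands differ by $\tr[\beta\wedge A^{-1}{\rm d}A+A'^{-1}{\rm d}A'\wedge\beta']$, which is holomorphic inside $\cC$.

\medskip\noindent
(b) \emph{$I(\Yu^{++},\Yd)=0$.}

Let $J_*=\tr{\rm d}\Yu\Yu^{-1}\wedge{\rm d}\Yd\Yd^{-1}$. The difference equation gives $J_*=J_0-J_\downarrow$ and $J_*^{++}=J_0+J_\uparrow$. Conjugate all matrices by $u^\lambda$. Then $\partial_uW=O(u^{-2})$ and $\partial_\kappa W=O(u^{-1})$. By \eqref{formal}, in the respective half-planes, $\partial_uY\,Y^{-1}=O(|u|^{-1})$ and $\partial_\kappa Y\,Y^{-1}=O(|u|^{1/4})$. Here we use that the $\Lambda_{jj}$ are small and that conjugation by $u^d$ does not enlarge lower triangular matrices. Hence $J_0=O(|u|^{-3/4})$, while $J_\uparrow$ and $J_\downarrow$ are $O(|u|^{-7/4})$.

We may therefore deform $\cC$ into the lines ${\rm Im}\,u=\pm\frac12$. The integrand is $J_*+J_\uparrow$ on the upper line and $J_*^{++}-J_\downarrow$ on the lower one. The $J_*$ terms cancel pointwise. The other two integrate to zero, because $J_\uparrow$ is holomorphic above the upper line and $J_\downarrow$ below the lower one.

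\medskip\noindent
(c) \emph{If $AA'^T=N$, then $I(A,A')=0$.}

Put $\sigma={\rm d}N\,N^{-1}$, so that $\alpha=\sigma-N\alpha'^TN^{-1}$. Using $N=W\nu$ and $\nu^T=-\nu$, the integrand of \eqref{I} becomes
\[
-\tr\nu\alpha'^T\nu^{-1}\wedge\alpha'+\tr\,(N^{-1}{\rm d}N)^T\wedge\alpha'+\tr\sigma\wedge{\rm d}W\,W^{-1}.
\]
The first term vanishes, because the bilinear form $\tr\nu a^T\nu^{-1}b$ is symmetric in $a,b$. The second is holomorphic inside $\cC$. In the third we may replace $N$ by $\kappa^{-L}N$, as $\det W=1$. With this normalization and $P=x^{-L}p$, Eqs.\ \eqref{qsc} give
\[
W=1-Pr,\quad Nr^T=\tilde P,\quad N\tilde r^T=P,\quad rN=-\tilde P^T,\quad rP=r\tilde P=0\,.
\]
Let $\theta=r\,{\rm d}P$. Then
\[
{\rm d}W\,W^{-1}=-{\rm d}(Pr)+\theta Pr\,,\qquad \sigma P={\rm d}P-N{\rm d}\tilde r^T,\qquad r\sigma=-{\rm d}r-{\rm d}\tilde P^TN^{-1},
\]
and $r\sigma P=\theta-\tilde\theta$. It follows that
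\begin{equation}
\tr\sigma\wedge{\rm d}W\,W^{-1}=2\,{\rm d}r\wedge{\rm d}P+Z\,,\qquad
Z={\rm d}\tilde P^T\wedge N^{-1}{\rm d}P-{\rm d}r\wedge N{\rm d}\tilde r^T+\theta\wedge\tilde\theta\,.
\end{equation}
The form ${\rm d}r\wedge{\rm d}P$ is holomorphic outside $\cC$ and is $O(u^{-2})$ by \eqref{deg}, so its integral vanishes. For $Z$ we use $N+N^T=P\tilde P^T+\tilde PP^T$ and its consequence $N^{-1}+N^{-T}=\tilde r^Tr+r^T\tilde r$:
\[
Z-\tilde Z=\big[\tilde\theta\wedge\theta+r{\rm d}\tilde P\wedge\tilde r{\rm d}P\big]-\big[\theta\wedge\tilde\theta+r{\rm d}\tilde P\wedge\tilde r{\rm d}P\big]+2\,\theta\wedge\tilde\theta=0\,.
\]
So $Z=z\,{\rm d}x\wedge{\rm d}\tilde x$ with $z(x,\tilde x)$ holomorphic and antisymmetric. Since ${\rm d}u\wedge{\rm d}\kappa=(x-\tilde x)\,{\rm d}x\wedge{\rm d}\tilde x$, the coefficient of ${\rm d}u\wedge{\rm d}\kappa$ is a holomorphic symmetric function of $x,\tilde x$. It is thus holomorphic in $u$ inside $\cC$, including at the branch points, and $\oint Z=0$.

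\medskip
We now combine these properties. A loop close to the identity has a Birkhoff factorization that depends holomorphically on parameters. On $\cC'$ write $\Omega^{-1}h\Omega=h'h_{\rm in}^{-1}$, where $h_{\rm in}$ is holomorphic and invertible inside $\cC'$, and $h'$ is so on the rest of the $\tau$-sphere, with $h'=1$ at $\tau=0$. Then $h'=1+\kappa^nX_n'+O(\kappa^{n+1})$, and $X_n'-\Omega^{-1}X_n\Omega$ at $\kappa=0$ is holomorphic inside $\cC'$.

The matrix $\Omega'=h^{-1}\Omega h'=\Omega h_{\rm in}$ is holomorphic and invertible everywhere outside $\cC$. By \eqref{G}, $G_0=h^{-1}Gh'^{-T}=\omega\,\Omega'^{-T}$ has no singularity at all, so it depends on $\kappa$ only. Also
\[
N=(\Yu^{++}hG_0)\,(\Yd h')^T,
\]
so (c) gives $I(\Yu^{++}hG_0,\Yd h')=0$. The factor $G_0$, which degenerates as $\kappa\to0$, can be dropped. Indeed, by (a) it contributes
\[
\tr\Big[\partial_\kappa G_0\,G_0^{-1}\oint_\cC\partial_u\Omega'\,\Omega'^{-1}du\Big]=0\,.
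\]
Hence $I(\Yu^{++}h,\Yd h')=0$. By (b), the right side of \eqref{transf} vanishes for $b=h$, $b'=h'$ and $\Gamma=\Omega$. All of these are holomorphic at $\kappa=0$, and the coefficient of $\kappa^{n-1}$ is
\begin{equation}
n\oint_\cC\tr\big[X_n\,\partial_u\Omega\,\Omega^{-1}+X_n'\,\Omega^{-1}\partial_u\Omega\big]\,du=0\,.
\end{equation}
Move the contour over the $\tau$-sphere to $\cC'$, where $X'_n$ can be replaced by $\Omega^{-1}X_n\Omega$. The two terms become equal, and \eqref{S} gives $\ell_3(X_n)=0$. This proves \eqref{sumrules}.

\subsection{Anomalous dimensions}\label{sec:gamma}

We have two linear maps from the polynomials $X$ onto three-dimensional spaces: the map to the cokernel of $\mathcal L$, and $(\ell_1,\ell_2,\ell_3)$. Restrict $X$ to a three-dimensional space complementary to both kernels. The derivative of \eqref{reduced} and \eqref{gauge} with respect to $(p,r,\omega_0,X)$ is then an isomorphism of Banach spaces. The holomorphic implicit function theorem gives a locally unique solution, holomorphic in a disc about $\kappa=0$. If $X(\kappa)$ were not identically zero, its first nonzero Taylor coefficient would contradict \eqref{sumrules}. Therefore $X\equiv0$, and by Section \ref{sec:long} we have solved the exact equations \eqref{qsc}.

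Conversely, take any solution of \eqref{qsc} near the base point and impose \eqref{gauge}. The matrix $\Yu^{-1}\nu\Yu^{-T}-\sum_k\varphi(u+ik)$, with $X=0$, is periodic, polynomially bounded and has no cuts. So it is a constant $\omega_0$. The solution therefore has the form \eqref{nu} and coincides with ours. The same applies to a formal solution, that is, a power series in $\kappa$ whose coefficients lie in $\cA$, with those of $\nu$ holomorphic off $i\mathbb Z$ and polynomially bounded in $\cU$. Its leading term was classified in Section \ref{sec:lin}, the representation \eqref{nu} holds order by order, and injectivity of $\mathcal L$ fixes each further coefficient.

It remains to check the quantum numbers, for which we use the argument of Refs.\ \cite{BCFGT,AGS}. For $X=0$ the matrix $G=\omega\,\Omega^{-T}$ is independent of $u$. At ${\rm Re}\,u=+\infty$ we see that it is antisymmetric, and at $-\infty$ that $\Omega(-\infty)G=G\,\Omega(-\infty)^T$. Near the base point $G_{12}\ne0$, and the $\Lambda_{jj}$ are small. So the entry $12$ of this relation gives $\Lambda_{11}=\Lambda_{22}$. For $\kappa\neq0$, the entry $34$ of the corresponding relation for $G^{-1}$ gives $\Lambda_{33}=\Lambda_{44}$. Finally $rp=0$ gives $\tr\cK=\tr\lambda=\tr d$. This is \eqref{exps}, with the holomorphic function $\gamma=2\Lambda_{11}$. By \eqref{formal}, $\nu_{12}\simeq c(\kappa)\,u^{\bar m+\gamma}$ as $u\to+\infty$, and $c(0)\neq0$ by \eqref{base2}.

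To find the leading term of $\gamma$, evaluate $\det(\cK-\lambda_1)$ from \eqref{K} and from \eqref{exps}:
\[
-i\,\mathsf A_1\mathsf A^1(K+1)L(L+1)=\tfrac12\gamma\,m(L+1)(L+\bar m)+O(\gamma^2)\,.
\]
Here $\mathsf A_1=\kappa\,q'(0)$, and \eqref{base} gives
\[
\mathsf A^1\big|_{\kappa=0}=1-\frac{\bar m(L+m)}{L(K+1)}=-\frac{m(L+\bar m)}{L(K+1)}\,.
\]
Hence $\gamma=2i\kappa\,q'(0)+O(\kappa^2)$.

For reality, conjugate all coefficients. Then $\bar p$, $-\bar r$ and $-\overline{\nu(\bar u+i)}$ solve \eqref{qsc} at coupling $\bar\kappa$, with $\cK$ replaced by its complex conjugate. The roots are real, so this family has the same $Q$ and $q$ up to factors. Uniqueness gives $\overline{\gamma(\bar\kappa)}=\gamma(\kappa)$. We have proved the following.

\medskip\noindent
{\bf Theorem.} {\it Let $(Q,B,q)$ be any state of the $SL(2|1)$ sector, represented as in \eqref{norm}. There is $\kappa_0>0$ such that the exact equations \eqref{qsc} have a solution holomorphic in $|\kappa|<\kappa_0$, with $\nu_{12}=-Q^-$, $p_2=B$ and $\tilde p_1=q$ at $\kappa=0$. It has the following properties.
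\begin{enumerate}
\item Its exponents are \eqref{exps}. The anomalous dimension is holomorphic in $|\kappa|<\kappa_0$, is real for real $\kappa$, and
\begin{equation}\label{gamma1}
\gamma=\frac{ig^2}{2}\left[\frac{Q'(\frac i2)}{Q(\frac i2)}-\frac{Q'(-\frac i2)}{Q(-\frac i2)}\right]+O(g^4)\,.
\end{equation}
\item For each such $\kappa$, it is the only solution in a fixed neighborhood of the base point, up to $H$-transformations.
\item Every formal solution in powers of $\kappa$, whose leading $\nu_{12}$ and $\tilde p_1$ are nonzero multiples of $Q^-$ and $q$, is its Taylor series up to a formal $H$-transformation. In particular, the perturbative series for $\gamma$ exists to all orders, is unique, and converges for $|\kappa|<\kappa_0$.
\end{enumerate}}

The last item covers the expansions of Refs.\ \cite{MV14,MV18} in this sector, which are formal solutions of this kind. Equation \eqref{gamma1} agrees with the one-loop formula of Ref.\ \cite{Bel07}. For example, the Konishi multiplet has $L=2$, $B=1$, $Q=\frac14-3u^2$ and $q=-6iu$. This gives $d=\diag(4,3,0,-1)$, the exponents listed in Ref.\ \cite{MV18}, and the known value $\gamma=3g^2+O(g^4)$.

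To compare with the scalar form of the Baxter equation, put $\mathbf Q=-\nu_{12}^+$ and $\nabla f=f^+-f^-$. The elimination that led to \eqref{zero3} can be carried out at any $\kappa$ and gives
\begin{equation}
\nabla\Big(\frac{x^L\,\nabla\mathbf Q}{p_2r^3}\Big)+\mathbf Q\,\nabla\frac{r^2}{r^3}
=\nu_{14}^+\,\nabla\frac{r^4}{r^3}-\nabla\Big(\frac{x^Lp_1\tilde p_2}{p_2r^3}\Big)\,.
\end{equation}
The right side is of order $g^2$, and at $g=0$ this is the second-order equation for $Q$ contained in \eqref{oneloop}. The function $\mathbf Q\sim u^{\bar m+\gamma}$ takes the place of the Baxter polynomial of the asymptotic equation.

\section{Outlook}

We have shown that each one-loop state of the $SL(2|1)$ magnet continues to a holomorphic solution of the finite-length spectral equations, so that its anomalous dimension, with all wrapping corrections, is given by a convergent series. The result concerns the quantum spectral curve. The identification of that curve with the gauge theory remains the usual integrability conjecture. Our $\kappa_0$ depends on the state, and we have not estimated it. The collision of neighboring branch points suggests the radius $\kappa_0=\frac1{16}$ (see, e.g., Ref.\ \cite{Dru}). Proving this, and continuing the solutions to all positive couplings, requires global estimates.

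The choice of sector entered through the explicit base point and its rigidity, which rest on the reality of the Bethe roots and on the positive form \eqref{rigid}. The identities behind the three sum rules use only the general structure of the $\mathbf P\mu$-system. It is therefore natural to try the method on the $psl(2|2)$ sector \cite{Bel07b} and on the full theory. There one must deal with complex and singular Bethe roots, and with the degenerating solutions of Ref.\ \cite{MV18}, whose expansions involve odd powers of $g$.

\end{document}
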